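\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\intr}[1]{\llbracket #1\rrbracket}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\bool}{\mathtt{bool}}
\newcommand{\var}{\mathtt{var}}
\newcommand{\Gam}{\mathbf{Gam}_\infty}
\newcommand{\Lmu}{\mathcal{L}_\mu}
\newcommand{\Lnat}{\mathcal{L}_{\nat}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iso}{\simeq}

\begin{document}

\title[Isomorphisms of infinite and recursive types]{Isomorphisms of infinite
and recursive types with higher-order references}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clairambault proved that in the games model of higher-order references, finitely
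branching arenas are isomorphic only when they are the same forest. He also showed that
this fails under infinite branching, and left open the description of type isomorphisms
in the presence of natural numbers. We remove the branching hypothesis: every arena
contains a canonical subforest, its core, and two arenas are isomorphic exactly when their
cores are the same forest. We deduce that isomorphism is decidable in a call-by-value
language with general references, sums, natural numbers and unrestricted recursive types.
For the non-recursive types we give a sound and complete proof system, and we show that
no finite set of equations can replace it.
\end{abstract}

\maketitle

\section{Introduction}

Two types are isomorphic when there are programs converting each into the other whose
composites behave as identities. The study of this relation began with the pure
$\lambda$-calculus \cite{BL85}, and found a practical use in the search of software
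libraries by type \cite{Rit91}; see \cite{DC05} for a survey. With functions and products,
a few equations account for all isomorphisms. Data types are harder. With sums the theory
has no finite axiomatization \cite{FDB06}, and work on recursive types has concentrated on
fragments, such as polynomial types \cite{Fio04}, or on equality modulo a prescribed set
of laws \cite{PZ01}.

In a language with effects, programs are compared by observational equivalence, and game
semantics becomes the natural tool. Laurent \cite{Lau05} showed that for innocent or visible
strategies, isomorphic arenas are the same forest up to renaming. He asked whether this
survives without visibility, that is, in the model of higher-order references of Abramsky,
Honda and McCusker \cite{AHM98}. Clairambault \cite{Cla12} proved that it does for
\emph{finitely branching} arenas, and derived a finite equational theory for a language
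without integers. He also found that integers break the result: a program with a growing
table of functions witnesses
\[
\nat\to\nat\to 1\;\iso\;\nat\to 1 .
\]
He left open the problem of describing all such isomorphisms. To our knowledge no
characterization or decision procedure has been given since, even without recursive types.

The source of these isomorphisms is that a function, once received, can be called for the
rest of the interaction. If infinitely many calls of some kind are already possible,
receiving more of them changes nothing. Replicated processes behave similarly, and we borrow
from Hirschkoff and Pous \cite{HP08} the idea of reaching a normal form by erasing
everything that is absorbed in this way. Their results concern bisimilarity for finite CCS
terms with replication at top level. Here replication may be nested, moves must be matched
bijectively, answers obey a stack discipline, and the trees may be arbitrary.

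This paper makes four contributions. \emph{(1)} We classify \emph{all} arenas up to
isomorphism: two arenas are isomorphic if and only if their cores are isomorphic forests
(Theorem~\ref{thm:core}). A finitely branching arena is its own core, so this contains
Clairambault's theorem. \emph{(2)} We show that the same criterion characterizes the
isomorphisms of a language $\Lmu$ with references and recursive types, and that it is
decidable (Theorem~\ref{thm:lang}). \emph{(3)} For the fragment $\Lnat$ with natural numbers
but no recursive types, we prove that the system of Figure~\ref{fig:theory} is sound and
complete (Theorem~\ref{thm:complete}), which solves the problem left open in \cite{Cla12}.
\emph{(4)} We prove that the isomorphisms of $\Lnat$ have no finite equational
axiomatization (Theorem~\ref{thm:nfa}).

Section~\ref{sec:lang} presents the language and Section~\ref{sec:model} its games model.
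Section~\ref{sec:games} proves the classification of arenas and gives the decision
procedure. Section~\ref{sec:syntax} transfers these results to programs, then turns to
axiomatizations.

\begin{figure}
\small
\emph{Equations $\mathcal{E}_\nat$, available in every context.}
The commutative monoid laws for $(\times,1)$ and for $(+,0)$, and:
\begin{gather*}
A\times(B+C)\iso A\times B+A\times C \qquad A\times 0\iso 0\\
(A+B)\to C\iso (A\to C)\times(B\to C)\qquad 0\to A\iso 1\qquad A\to 0\iso 1\\
1+\nat\iso\nat\qquad \nat+\nat\iso\nat\qquad \nat\times\nat\iso\nat
\end{gather*}
\emph{Rules.} Reflexivity, symmetry, transitivity, and:
\begin{gather*}
\frac{W\in\Gamma}{\Gamma;\Delta\vdash W\iso 1}\,(\mathrm{abs})
\qquad
\frac{\Gamma;\Delta\vdash B\iso B'}{\Gamma;\Delta\vdash A+B\iso A+B'}\,(+)
\qquad
\frac{\Gamma,\rho(A);\Delta\vdash B\iso B'}{\Gamma;\Delta\vdash A\times B\iso A\times B'}\,(\times)
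\\[6pt]
\frac{\Delta;\Gamma,\rho(A\to B)\vdash A\iso A'\qquad
      \Gamma,\rho(A\to B);\Delta,\rho(A)\vdash B\iso B'}
     {\Gamma;\Delta\vdash A\to B\iso A'\to B'}\,(\to)
\end{gather*}
A type is \textbf{replicated} if it has the form $\nat\times C\to D$, and $\Gamma,\Delta$
are finite sets of replicated types. We put $\rho(W)=\{W\}$ for $W$ replicated,
$\rho(A\times B)=\rho(A)\cup\rho(B)$, and $\rho(A)=\emptyset$ otherwise.
\caption{Isomorphisms in $\Lnat$}
\label{fig:theory}
\end{figure}

\section{Isomorphisms of types in $\Lmu$}
\label{sec:lang}

\subsection{The language $\Lmu$}

The types of $\Lmu$ are the closed expressions of the grammar
\[
A::=0\mid 1\mid\nat\mid A+A\mid A\times A\mid A\to A\mid\alpha\mid\mu\alpha.A,
\]
with no positivity restriction. The terms are those of the typed $\lambda$-calculus with
pairs, injections and case analysis, together with numerals, successor, predecessor and
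zero test, $\mathtt{fold}$ and $\mathtt{unfold}$, and allocation $\mathtt{new}_A:\var[A]$.

As in \cite{AHM98,Cla12}, bad variables are allowed. A variable is then just a pair of a
write method and a read method, so we take $\var[A]$ to abbreviate $(A\to 1)\times(1\to A)$.
The term $\mathtt{new}_A$ returns the two methods of a fresh cell. Evaluation is
call-by-value, from left to right. References give recursion, hence all computable functions
on $\nat$ and a divergent term at every type. The fragment without $\mu$ is called $\Lnat$.
It combines the natural numbers of \cite{AHM98} with the sums of \cite{Cla12}.

Replacing each maximal subvalue of function type in a closed value by a typed \textbf{hole}
gives its \textbf{shape}. Thus the shapes of a type are the finite well-typed expressions
\[
p::=()\mid n\mid\langle p,p\rangle\mid\iota_1p\mid\iota_2p\mid\mathtt{fold}\,p\mid\Box_{C\to D}.
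\]
A type $C\to D$, or a hole of that type, is \textbf{live} if $D$ has a shape, and
\textbf{dead} otherwise. A call to a function of dead type cannot return. Starting from a
given type, only finitely many types are reached by taking components and unfolding. Shapes
are therefore the derivation trees of a finite grammar, and liveness is decidable.

\subsection{Isomorphisms of types}

We write $M\cong N$ when every closing context converges with $M$ exactly if it converges
with $N$.

\begin{defi}
Types $A$ and $B$ are \textbf{isomorphic}, written $A\iso B$, if there are terms
$x:A\vdash M:B$ and $y:B\vdash N:A$ with $(\lambda y.N)\,M\cong x$ and
$(\lambda x.M)\,N\cong y$.
\end{defi}

\section{The games model}
\label{sec:model}

\subsection{The basic category}

An \textbf{arena} is a forest of moves. Each move has a \textbf{polarity}, $O$ or $P$, and
is a question or an answer. A move \textbf{enables} its children. Polarities alternate
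along branches, roots are $O$-questions, and answers are enabled only by questions. There
is no restriction on depth or branching. A \textbf{forest isomorphism} is required to
preserve the labels. The arenas of \cite{Cla12} are graphs, but unfolding a graph into its
forest of paths leaves the plays unchanged, and turns the path isomorphisms of that paper
into forest isomorphisms.

A justified sequence is a finite sequence of moves in which each non-root points to an
earlier occurrence of its parent. It is \textbf{well-bracketed} if each answer points to the
last unanswered question. A \textbf{thread} is a well-bracketed justified sequence with
exactly one occurrence of a root; it need not alternate. A sequence is \textbf{complete} if
all its questions are answered. We write $\Gam$ for the category of arenas and
deterministic single-threaded strategies, played on alternating well-bracketed sequences
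\cite{AHM98,Cla12}.

A \textbf{thread isomorphism} between two arenas is a bijection between their threads that
preserves and reflects the prefix order, and preserves both labels of the last move.

\begin{prop}[{\cite[\S\S4.1--4.2]{Cla12}}]
\label{prop:threads}
Two arenas are isomorphic in $\Gam$ if and only if there is a thread isomorphism between them.
\end{prop}

Finite branching is a standing assumption of \cite{Cla12}, but the proof of this statement
does not use it. That proof shows, by induction on plays, that an invertible strategy replies
to each move on one side by a move on the other side, and that its inverse makes the reverse
reply. This gives the bijection on threads, and shows that it preserves polarity. Conversely,
such a bijection is played as a strategy in the manner of copycat.

\subsection{The model of $\Lmu$}

A type $A$ denotes a family $\intr{A}=(A_p)_p$ of arenas indexed by its shapes. The lifted
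sum $T\intr{A}$ has a root with one answer for each $p$, which enables the roots of $A_p$.
The arena $A_p$ has one tree for each hole $\Box_{C\to D}$ of $p$ and each shape $p'$ of $C$.
The root of that tree enables the roots of $C_{p'}$, with polarities reversed, and one
answer for each shape $q$ of $D$, which enables the roots of $D_q$. These clauses define the
forests level by level, also for recursive types. Every move of $T\intr{A}$ other than the
root \textbf{carries} a shape.

A term $x:A\vdash M:B$ denotes a morphism $\intr{A}\to T\intr{B}$. Its Kleisli lifting is a
strategy $\intr{M}^*:T\intr{A}\to T\intr{B}$, and composition of terms corresponds to
composition of liftings. We use two known properties of this model for $\Lnat$:
\begin{itemize}
\item a closed term converges if and only if its denotation is not $\bot$ (soundness and adequacy);
\item every strategy on $T\intr{A}$ with finitely many threads is the denotation of a closed
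term (definability).
\end{itemize}
They are proved in \cite{AHM98} without sums. The extension to sums and $0$ in
\cite[\S3.3]{Cla12} reduces them to results for languages with $\nat$, and applies
unchanged when $\nat$ is kept.

For $\Lmu$, we interpret $\mathtt{fold}$ and $\mathtt{unfold}$ by the renaming
$p\leftrightarrow\mathtt{fold}\,p$. This validates the only new reduction,
$\mathtt{unfold}\,(\mathtt{fold}\,V)\to V$. So soundness persists: a convergent term does
not denote $\bot$. The next lemma is all that we need of full abstraction.

\begin{lem}
\label{lem:test}
If $x:A\vdash K:A$ and $K\cong x$, then $\intr{K}^*$ contains every complete thread of the
identity strategy on $T\intr{A}$.
\end{lem}
\begin{proof}
Put $F=A\to A$. Up to its opening moves, such a thread is a complete play $s$ of the value
$\lambda x.x$ on the single arena of $\intr{F}$. We must show that $s$ is a play of
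$\lambda x.K$.

Define $\mu$-free approximants by $(\mu\alpha.B)^{0}=0$ and
$(\mu\alpha.B)^{k+1}=(B[\mu\alpha.B/\alpha])^{k}$, the operation commuting with the other
constructors. The arena of $F^k$ is a subforest of that of $F$, and it contains $s$ for $k$
large. Let $\pi:F\to F^k$ be the structural coercion: the $\eta$-expansion that folds and
unfolds as needed and diverges at the truncated leaves. It denotes copycat on that
subforest. By definability there is an $\Lnat$-term $t:F^k\to 1$ that plays the Opponent's
part of $s$ against its argument, returns at the end of $s$, and has no other behaviour.

Erase $\mathtt{fold}$ and $\mathtt{unfold}$ from $t\,(\pi\,(\lambda x.x))$ and give the
truncated leaves the type $0$. This does not affect convergence. It yields the
$\Lnat$-program that applies $t$ to an $\eta$-expansion of the identity on $A^k$, which
converges by adequacy. Since $K\cong x$, the program $t\,(\pi\,(\lambda x.K))$ converges too.
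By soundness its denotation is not $\bot$, so $s$ is a play of $\lambda x.K$.
\end{proof}

From now on we discard the trees contributed by dead holes. We write $\Ar(A)$ for what
remains of $T\intr{A}$, and keep the notation $A_p$ for what remains of $A_p$. If $A$ has a
shape, every question of $\Ar(A)$ has an answer, and $\Ar(A)$ is the trimmed arena of
\cite[\S5.1]{Cla12}.

\section{Isomorphisms in $\Gam$}
\label{sec:games}

\subsection{Pools}

A \textbf{call} is a tree labelled as in an arena, whose root is a question of either
polarity. A \textbf{pool} is a family of calls, called its \textbf{members}, taken up to
forest isomorphism. Pools form a commutative monoid under disjoint union $+$. To obtain a
set, we bound their size by an infinite cardinal large enough for the arenas at hand.

If $X$ is a call, $X^\circ$ is the pool of subtrees at the questions enabled by its root. If
$a$ is an answer to that root, $X^a$ is the pool of subtrees at the questions enabled by $a$.
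A bijection between the members of two pools \textbf{respects} an equivalence on calls if it
sends each member to an equivalent one. Such a bijection exists if and only if every class
has equally many members in the two pools.

\begin{defi}
\label{def:phi}
Let $R$ be a congruence on pools and $M$ a pool. We write $X\equiv^R_M Y$ if the calls $X$
and $Y$ have the same polarity, $(M+X^\circ)\mathrel{R}(M+Y^\circ)$, and there is a bijection
$g$ between the answers to their roots such that, for all $a$,
\[
(M+X^\circ+X^a)\mathrel{R}(M+Y^\circ+Y^{g(a)}).
\]
We write $M\mathrel{\Phi(R)}N$ if $M\mathrel{R}N$ and some bijection from $M$ to $N$
respects $\equiv^R_M$.
\end{defi}

The relation $\equiv^R_M$ is an equivalence. It grows with $R$, it is contained in
$\equiv^R_{M+K}$, and it depends only on the $R$-class of $M$. It follows that $\Phi$ is a
monotone operator on the complete lattice of congruences. Let $\sim$ be its greatest fixed
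point, and write $\equiv_M$ for $\equiv^\sim_M$. We first record the appropriate form of the
familiar method of bisimulation up to congruence.

\begin{lem}
\label{lem:coind}
Let $S$ be a set of pairs of pools, and $R$ the congruence generated by $S$ and $\sim$. If
for each $(M,N)\in S$ some bijection from $M$ to $N$ respects $\equiv^R_M$, then
$S\subseteq{\sim}$. In particular, $M\sim N$ if and only if some bijection from $M$ to $N$
respects $\equiv_M$.
\end{lem}
\begin{proof}
The congruence $\Phi(R)$ contains $S$ and $\Phi(\sim)={\sim}$. Hence $R\subseteq\Phi(R)$,
and so $R\subseteq{\sim}$. For the last claim take $S=\{(M,N)\}$.
\end{proof}

\begin{lem}[Cancellation]
\label{lem:cancel}
If $F$ has finitely many members and $M+F\sim N+F$, then $M\sim N$. Consequently
$\equiv_{M+F}$ equals $\equiv_M$.
\end{lem}
\begin{proof}
Let $M\mathrel{R}N$ mean that $M+F\sim N+F$ for some such $F$. This is a congruence. If
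$M+F\sim N+F$, each class of $\equiv_{M+F}$ has equally many members in $M+F$ and $N+F$,
hence in $M$ and $N$. Since $\equiv_{M+F}$ is contained in $\equiv^R_M$, we get
$R\subseteq\Phi(R)$.
\end{proof}

\subsection{Eliminating the stack}

The future of a thread depends on its stack of unanswered questions, which
Definition~\ref{def:phi} does not mention. We show that nothing is lost.

For a move $m$, let $K(m)$ be the pool of subtrees at the questions enabled by $m$. For a
thread $s$, let $P(s)$ be the sum of the $K(m)$ over all occurrences $m$ in $s$. The
extensions of $s$ by one question correspond exactly to the members of $P(s)$.

\begin{prop}
\label{prop:stack}
Two arenas are isomorphic in $\Gam$ if and only if some bijection between their trees
respects $\equiv_\emptyset$. Moreover, every thread isomorphism $\phi$ satisfies
$P(s)\sim P(\phi(s))$ for all $s$.
\end{prop}
\begin{proof}
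A \emph{run} on a pool $M$ is a well-bracketed justified sequence on the forest $M$, whose
roots may be played any number of times. For a run $s$, we include $M$ as a summand of
$P(s)$. Write $M\approx N$ if the prefix trees of runs on $M$ and $N$ are isomorphic as
labelled trees.

This is a congruence. Indeed, a run on $M+K$ is an interleaving of a run on $M$ and a run on
$K$ in which each answer lies in the same component as the last unanswered question. That
condition depends only on the sequence of components and labels. So an isomorphism may be
applied to the first component alone.

Let $\phi$ be an isomorphism of runs or of threads. The extensions of $s$ that answer no
question of $s$ form a copy of the tree of runs on $P(s)$. They are recognized by their
labels: no prefix of the added part has more answers than questions. Hence
$P(s)\approx P(\phi(s))$.

Apply this to a witness of $M\approx N$. Runs of length one give a polarity-preserving
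bijection $X\mapsto Y$ from $M$ to $N$ with
$M+X^\circ\approx N+Y^\circ\approx M+Y^\circ$. Their extensions by an answer give a
bijection $g$ with
\[
M+X^\circ+X^a\approx N+Y^\circ+Y^{g(a)}\approx M+Y^\circ+Y^{g(a)}.
\]
Thus ${\approx}\subseteq\Phi(\approx)$, so ${\approx}\subseteq{\sim}$. This proves the last
claim. Applied to threads of the forms $q$ and $qa$, it also proves the ``only if'' part,
by Proposition~\ref{prop:threads}.

Conversely, let $s$ and $t$ be threads, and let $X_1,\dots,X_k$ and $Y_1,\dots,Y_l$ be the
calls at their unanswered questions, in order. Say that $(s,t)$ is \emph{matched} if
$P(s)\sim P(t)$, $k=l$, and for each $i$ the calls $X_i,Y_i$ have the same polarity and
there is a bijection $g_i$ between their answers with
\begin{equation}
\label{eq:match}
P(s)+X_i^a\sim P(s)+Y_i^{g_i(a)}\quad\text{for all }a.
\end{equation}
Condition \eqref{eq:match} remains true when $P(s)$ grows. The roots of two
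$\equiv_\emptyset$-equivalent trees form a matched pair. It therefore suffices to give, for
each matched pair, a label-preserving bijection between one-move extensions that produces
matched pairs.

For answers use $g_k$: we have $P(s)+X_k^a\sim P(t)+Y_k^{g_k(a)}$. For questions use any
bijection $X\mapsto Y$ from $P(s)$ to $P(t)$ that respects $\equiv_{P(s)}$. Then
$P(s)+X^\circ\sim P(s)+Y^\circ\sim P(t)+Y^\circ$, and the new instance of
\eqref{eq:match} is
\[
P(s)+X^\circ+X^a\sim P(s)+Y^\circ+Y^{g(a)}\sim P(s)+X^\circ+Y^{g(a)}.\qedhere
\]
\end{proof}

\subsection{The core of an arena}

\begin{defi}
Let $G$ and $K$ be pools. A member of $K$ is \textbf{redundant} over $G$ if its
$\equiv_{G+K}$-class has the same cardinal number of members in $G$ as in $G+K$. We define
subforests $c_G(K)$ of pools and $c_M(X)$ of calls from the top down:
\begin{itemize}
\item $c_G(K)$ consists of the calls $c_{G+K}(X)$, for the members $X$ of $K$ that are not
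redundant over $G$;
\item $c_M(X)$ has the same root and answers as $X$, with $c_M(X)^\circ=c_M(X^\circ)$ and
$c_M(X)^a=c_{M+X^\circ}(X^a)$.
\end{itemize}
The \textbf{core} of an arena is obtained by replacing each of its trees $X$ by
$c_\emptyset(X)$.
\end{defi}

A redundant call is equivalent to infinitely many members of $G$, and for countable pools
the converse holds as well. So in a countable arena, a question is erased when the moves
strictly above its parent already enable infinitely many equivalent questions.

\begin{lem}
\label{lem:coresound}
We have $G+K\sim G+c_G(K)$ and $X\equiv_M c_M(X)$.
\end{lem}
\begin{proof}
Let $S$ consist of all pairs $(G+K,\,G+c_G(K))$, and let $R$ be generated by $S$ and $\sim$.
For all $M$ and $X$ we have $(M+X^\circ)\mathrel{R}(M+c_M(X^\circ))$, and
\[
(M+X^\circ+X^a)\mathrel{R}(M+X^\circ+c_{M+X^\circ}(X^a))
\mathrel{R}(M+c_M(X^\circ)+c_{M+X^\circ}(X^a)).
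\]
Thus $X\equiv^R_M c_M(X)$.

Now let $M=G+K$, and let $K_0$ consist of the non-redundant members of $K$. In each class
of $\equiv_M$, either no member of $K$ is redundant, or all are and removing them leaves the
cardinality unchanged. So some bijection from $M$ to $G+K_0$ respects $\equiv_M$. Following
it by $X\mapsto c_M(X)$ on $K_0$ gives a bijection onto $G+c_G(K)$ that respects
$\equiv^R_M$. By Lemma~\ref{lem:coind}, $R={\sim}$, and both claims follow.
\end{proof}

\begin{lem}
\label{lem:coreunique}
If $G\sim G'$ and $G+K\sim G'+K'$, then $c_G(K)$ and $c_{G'}(K')$ are isomorphic forests.
If $M\sim M'$ and $X\equiv_M Y$, then so are $c_M(X)$ and $c_{M'}(Y)$.
\end{lem}
\begin{proof}
In the first situation put $M=G+K$ and $M'=G'+K'$. The relations $\equiv_M$ and
$\equiv_{M'}$ coincide and contain $\equiv_G$. So a class of $\equiv_M$ has the same
cardinality $\gamma$ in $G$ and $G'$, and the same cardinality $\kappa$ in $M$ and $M'$.

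If $\gamma=\kappa$, all its members in $K$ and $K'$ are redundant. If $\gamma<\kappa$, none
is, and on both sides their number is the unique cardinal $\nu$ with $\gamma+\nu=\kappa$.
We obtain a bijection between the non-redundant members of $K$ and of $K'$, all of whose
pairs are in the second situation.

In the second situation, pair the roots, and pair their answers by the bijection $g$ of
Definition~\ref{def:phi}. Then $(M,X^\circ)$ and $(M',Y^\circ)$ are in the first situation,
and so are $(M+X^\circ,X^a)$ and $(M'+Y^\circ,Y^{g(a)})$. Alternating these two steps
constructs the isomorphisms level by level.
\end{proof}

\begin{thm}
\label{thm:core}
Every arena is isomorphic in $\Gam$ to its core. Two arenas are isomorphic in $\Gam$ if and
only if their cores are isomorphic forests.
\end{thm}
\begin{proof}
The first claim follows from Lemma~\ref{lem:coresound} and Proposition~\ref{prop:stack}, and
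it implies the ``if'' part of the second. The ``only if'' part follows from
Proposition~\ref{prop:stack} and Lemma~\ref{lem:coreunique}.
\end{proof}

If each move enables finitely many questions, nothing is redundant, and we recover the main
theorem of \cite{Cla12}. In general, the core embeds as a subforest in every arena of its
isomorphism class.

\begin{exa}
The arenas of $\nat\to\nat\to 1$ and of $\mu\alpha.\,\nat\to\alpha$ both have core
$\Ar(\nat\to 1)$. For $C=1$, $\bool$ or $\nat$, the arena of
$(\nat\to 1)\to(C\to 1)\to 1$ has core $\Ar((\nat\to 1)\to 1\to 1)$. This accounts for the
examples of \cite[\S5.2]{Cla12}. It also shows that the informal remark made there about
replacing $1$ by $\bool$ must exclude the occurrence $C$.
\end{exa}

\subsection{Deciding isomorphisms}

With recursive types, a move may enable infinitely many different calls, in numbers given by
the coefficients of algebraic series. We compare these numbers using D-finite series, as is
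done for Parikh automata in \cite{BCKN20}.

Put $\N_\infty=\N\cup\{\infty\}$, with $0\cdot\infty=0$. A \textbf{counting function} is a
map $f:\N^k\to\N_\infty$ presented by a context-free grammar over $k$ letters, possibly with
repeated productions: $f(z)$ is the number of derivation trees whose yield has letter
count $z$.

A series $F\in\mathbb{Q}[[x_1,\dots,x_k]]$ is \textbf{D-finite} if for each $i$ it is
annihilated by a non-zero operator $L_i\in\mathbb{Q}[x_1,\dots,x_k][\partial_i]$. We use the
following classical results, all of which are effective.
\begin{itemize}
\item The letter counts of a context-free language form a semilinear set \cite{Par66}, and
semilinear sets are closed under Boolean operations \cite{GS66}.
\item If no nonterminal of a grammar derives itself alone in one or more steps, the
generating series of its counting function is algebraic \cite{KS86}.
\item Algebraic series are D-finite, and D-finite series are closed under linear combinations
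and under the coefficientwise (Hadamard) product \cite{Lip88,Lip89}; see also \cite{CCMZ25}.
\end{itemize}

\begin{lem}
\label{lem:series}
Counting functions are computable. Given counting functions $f_1,\dots,f_d$ on $\N^k$ and
$J\subseteq\{1,\dots,d\}$, let $Z_J$ be the set of $z$ such that $f_i(z)=\infty$ exactly for
$i\in J$. One can decide whether $Z_J$ is empty, and whether a given integer combination
$\sum_{i\notin J}\lambda_if_i$ vanishes on $Z_J$. In particular, equality of counting
functions is decidable.
\end{lem}
\begin{proof}
Call a derivation tree \emph{looping} if two distinct nodes on one branch have the same
nonterminal and yields of the same length. A looping tree can be pumped without changing its
yield, while the non-looping trees with a given letter count have bounded height. So
$f(z)=\infty$ if some looping tree has count $z$. Otherwise $f(z)$ equals the finite,
computable number $f'(z)$ of non-looping trees with count $z$.

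A deterministic bottom-up automaton recognizes the looping trees. At each node it records
whether the yield is empty, which nonterminals occur at or below the node with the same
yield length, and whether a loop has been seen. Annotating the grammar with these states
gives grammars for the looping trees and for the non-looping ones. Hence
$\{z\mid f(z)=\infty\}$ is effectively semilinear, and $\sum_zf'(z)x^z$ is effectively
algebraic.

It follows that $Z_J$ is effectively a finite union of sets $b+\N p_1+\dots+\N p_r$ with
non-zero periods. The sum of the corresponding series $x^b/\prod_j(1-x^{p_j})$ has support
exactly $Z_J$. Let $F$ be its Hadamard product with
$\sum_z\sum_{i\notin J}\lambda_if'_i(z)x^z$. We can compute the coefficients of $F$ and
annihilating operators $L_1,\dots,L_k$, and we must decide whether $F=0$.

After multiplication by a power of $x_1$, write $L_1=\sum_{j\ge j_0}x_1^jQ_j(x_1\partial_1)$,
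where the polynomials $Q_j$ have coefficients in $\mathbb{Q}[x_2,\dots,x_k]$ and
$Q_{j_0}\neq0$. Suppose $F\neq0$, and let $x_1^vF_v$ be its lowest non-zero term in $x_1$.
Then $Q_{j_0}(v)=0$, which leaves a computable finite set of values for $v$. For $i>1$, the
series $F_v$ is annihilated by the non-zero operator obtained by dividing $L_i$ by the
largest possible power of $x_1$ and setting $x_1=0$. By induction on $k$, we compute finitely
many monomials one of which must occur in $F$ if $F\neq0$. It remains to inspect their
coefficients.
\end{proof}

Fix types $A$ and $B$. Each live function type reached from them gives two pools: that of its
unique shape, and the same with polarities reversed. List these pools as $W_1,\dots,W_d$,
and let $C_i\to D_i$ be the type of $W_i$. For $m\in\N^d$ put $[m]=\sum_im_iW_i$. The pools
$P(s)$ of threads on $\Ar(A)$ and $\Ar(B)$ all have this form. The members of $W_i$ are calls
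$X_{i,p}$, one for each shape $p$ of $C_i$, and
\[
X_{i,p}^\circ=[u_i(p)],\qquad X_{i,p}^q=[v_i(q)]\quad\text{for each shape $q$ of $D_i$},
\]
where $u_i(p),v_i(q)\in\N^d$ count live holes by type, with the appropriate polarity.

\begin{prop}
\label{prop:decide}
The relations $[m]\sim[m']$ and $X_{i,p}\equiv_{[m]}X_{j,p'}$ are decidable, uniformly in
$A$ and $B$. So is the existence of an isomorphism between $\Ar(A)$ and $\Ar(B)$.
\end{prop}
\begin{proof}
Definition~\ref{def:phi} makes sense for congruences on $\N^d$, with $u_i(p)$ and $v_i(q)$ in
place of the pools they describe. The relation $[m]\sim[m']$, which we also write
$m\sim m'$, is a fixed point of $\Phi$. By Lemma~\ref{lem:coind} it contains every congruence
$R$ with $R\subseteq\Phi(R)$.

\emph{Weights.} A weight is a vector $w\in\N_\infty^d$, acting by $w(m)=\sum_iw_im_i$. Its
\emph{pattern} is the set of its infinite coordinates. A finite set $H$ of weights defines a
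congruence $R_H$, which relates $m$ and $m'$ when $w(m)=w(m')$ for all $w\in H$.

Say that $H$ \emph{spans} $w$ if $H$ contains weights with the pattern of $w$, and the finite
part of $w$ is a rational linear combination of their finite parts. In that case $w$ is
constant on the classes of $R_H$. Indeed, two related vectors either both meet the pattern,
and then $w$ is infinite on both, or both avoid it, and then linearity applies. A sequence in
which no weight is spanned by its predecessors has length at most $2^d(d+1)$.

\emph{Classes of calls.} Given $H$, let $I(m)=\{w\in H\mid w(m)=\infty\}$. For
$I\subseteq H$ let $h_I(m)=(w(m))_{w\in H\setminus I}$. Then $m+n$ and $m+n'$ are
$R_H$-related if and only if $h_{I(m)}(n)=h_{I(m)}(n')$. Hence $\equiv^{R_H}_m$ equals
$\equiv^{I(m)}$, where $\equiv^I$ denotes $\equiv^{R_{H\setminus I}}_0$. The relation
$\equiv^I$ grows with $I$.

Write $i\mathrel{E_I}j$ if $W_i$ and $W_j$ have the same polarity and the families
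$(h_I(v_i(q)))_q$ and $(h_I(v_j(q)))_q$ are equal as multisets. Two calls $X_{i,p}$ are
$\equiv^I$-equivalent exactly when they have the same three invariants
\begin{equation}
\label{eq:inv}
I'=I\cup I(u_i(p)),\qquad z=h_{I'}(u_i(p))\in\N^{H\setminus I'},\qquad
e=\text{the $E_{I'}$-class of }i .
\end{equation}
For the first two say that $h_I(u_i(p))$ is the same. Given this, $h_I(u_i(p)+v_i(q))$ is
infinite on $I'\setminus I$ and equals $z+h_{I'}(v_i(q))$ elsewhere, and the finite vector
$z$ can be cancelled.

For each $I$ and each triple $c=(I',z,e)$, define a weight $w^{I,c}$. Its $i$th coordinate
is $\infty$ if the $i$th unit vector $\delta_i$ has $I(\delta_i)\not\subseteq I$. Otherwise
it is the number of $p$ for which $X_{i,p}$ has invariants $c$. Thus $w^{I,c}(m)$ counts the
members of $[m]$ with invariants $c$ when $I(m)\subseteq I$, and is infinite otherwise.

\emph{The algorithm.} Start with $H=\emptyset$. While some $w^{I,c}$ is not spanned by $H$,
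add one such weight to $H$. This stops after at most $2^d(d+1)$ rounds.

The inclusion ${\sim}\subseteq R_H$ is invariant. Indeed, if it holds and $m\sim m'$, then
$I(m)=I(m')$, and some bijection from $[m]$ to $[m']$ respects $\equiv^{I}$ for all
$I\supseteq I(m)$. So every $w^{I,c}$ agrees on $m$ and $m'$. On termination, if
$m\mathrel{R_H}m'$ then all $w^{I(m),c}$ agree on $m$ and $m'$, which means
$m\mathrel{\Phi(R_H)}m'$. Therefore the final $R_H$ equals $\sim$.

\emph{Effectiveness.} For fixed $i$ and $I\subseteq I'$, the number of shapes $p$ satisfying
the first two equations of \eqref{eq:inv} is a counting function of $z$. To see this, take
the grammar of shapes and annotate each nonterminal with the set of weights made infinite by
the holes below it. Allow only subsets of $I'$, and let a live hole of index $j$ produce a
word with letter count $h_{I'}(\delta_j)$.

The same applies to the shapes of $D_i$. Splitting them according to the value of
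$I\cup I(v_i(q))$ reduces $E_I$ to finitely many equalities of counting functions. So $E_I$
is decidable by Lemma~\ref{lem:series}.

For each of the finitely many triples $(I,I',e)$, the coordinates of $w^{I,(I',z,e)}$ are
counting functions of $z$. For each pattern $J$ absent from $H$, test whether $Z_J$ is empty.
For each pattern $J$ present in $H$, choose integer linear forms whose common kernel is the
relevant span, and test whether they vanish on $Z_J$. These tests decide whether an unspanned
weight exists, and if so a search finds one.

With the final $H$ we decide $\sim$ directly, and $\equiv_{[m]}$ by \eqref{eq:inv}. By
Proposition~\ref{prop:stack}, $\Ar(A)$ and $\Ar(B)$ are isomorphic exactly when the families
$(A_p)_p$ and $(B_q)_q$ give the same multiset of $\sim$-classes. This is decided in the same
way as $E_\emptyset$.
\end{proof}

\begin{lem}
\label{lem:computable}
If $\Ar(A)$ and $\Ar(B)$ are isomorphic, one can effectively find a computable thread
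isomorphism between them, with computable inverse.
\end{lem}
\begin{proof}
At a matched pair $(s,t)$, the proof of Proposition~\ref{prop:stack} accepts any bijection of
questions that respects $\equiv_{P(s)}$, and any bijection of answers that satisfies
\eqref{eq:match}. In both cases we must match two decidable sets of codes class by class, for
an equivalence that is decidable by Proposition~\ref{prop:decide}. Corresponding classes have
equal size. Send the $n$th element of each class to the $n$th element of the corresponding
class.
\end{proof}

\section{Syntactic isomorphisms}
\label{sec:syntax}

\subsection{Application to $\Lmu$}

The isomorphisms found above are not finite strategies, so definability does not apply to
them. We program them directly. As in the factorization of \cite{AHM98} and the example of
\cite[\S5.2]{Cla12}, the program stores the functions that it receives.

\begin{prop}
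\label{prop:realize}
From a thread isomorphism $\phi$ between $\Ar(A)$ and $\Ar(B)$, computable in both
directions, one can construct terms witnessing $A\iso B$.
\end{prop}
\begin{proof}
A \emph{handle} of a thread is an occurrence of a move together with a hole in the shape it
carries. A question extending the thread is specified by a live handle and a shape, and an
answer by a shape alone.

\emph{The term.} The term $x:A\vdash M_\phi:B$ first allocates private state. One cell holds
the code of a pair of threads $(s,\phi(s))$, initially the two roots. For each of the finitely
many function types $W$ reached from $A$ and $B$, a table of type $\var[\nat\to W]$ is
indexed by codes of handles. We say that the term \emph{receives} the $P$-moves of $s$ and
the $O$-moves of $\phi(s)$, and \emph{emits} the others. To \emph{relay} a value $V$,
arriving on one side either as an answer or as a question at a given handle, it does the
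following.
\begin{enumerate}
\item It extends the thread on that side by the move carrying the shape of $V$, and stores the
functions in $V$ at the handles of that move.
\item It uses $\phi$ or $\phi^{-1}$ to extend the other thread by the matching move, which is
an emitted one.
\item It builds the value $V'$ having the shape of that move, with a \emph{wrapper} $w_h$ at
each of its handles $h$.
\end{enumerate}
If $h$ is dead, $w_h$ diverges when called. If $h$ is live, $w_h$ relays its argument as a
question at $h$. The matching question points to a handle of a received move, where some
function $f$ is stored. The wrapper evaluates $f\,V'$, relays the result as an answer, and
returns the value so obtained. Finally, $M_\phi$ itself relays $x$ as the answer to the root
and returns the result.

Reading shapes and building values are recursive traversals, one for each of finitely many
types. Types are selected by finite case distinctions on codes, with divergence in the
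impossible cases. So this describes a well-typed term.

\emph{The composite.} By symmetry it suffices to show $K\cong x$, where
$K=(\lambda y.M_{\phi^{-1}})\,M_\phi$. Run a program $C[K]$ in small steps, keeping track of
the copies of $K$. Each evaluation of a copy creates an \emph{instance}, consisting of two
private states. Call its wrappers for handles on $\Ar(A)$ \emph{outer}, and the others
\emph{inner}. We group the steps of an instance into blocks, between which the following
invariant holds.

The two states are $(s,\phi(s))$ and $(\phi(s),s)$. For each handle of $\phi(s)$, one half
has stored the inner wrapper made by the other. For each handle $h$ of $s$, one half has
stored a function $f_h$, and the other has afterwards made an outer wrapper $w_h$. The rest of
the program reaches the private state only through outer wrappers and through \emph{frames}.
A frame is a piece $F[\,]$ of the current evaluation context that waits to relay a result
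through both halves. The frames of the instance correspond, in order, to the unanswered
questions of $s$.

A value $V$ relayed through both halves comes out as a value $\widehat V$ of the same shape,
because $\phi^{-1}\phi$ is the identity. Its functions are new outer wrappers $w_h$, where the
$f_h$ are the corresponding functions of $V$. For the same reason, a question comes out at the
handle where it went in. So there are three kinds of block, each of finitely many steps:
\[
K[V/x]\longrightarrow^*\widehat V,\qquad
w_h\,V\longrightarrow^*F[f_h\,\widehat V]\quad(h\text{ live}),\qquad
F[V]\longrightarrow^*\widehat V .
\]
The first establishes the invariant and the others preserve it. In the third, $F$ is the
innermost frame, so the answer is to the last unanswered question, as bracketing requires.

\emph{Erasure.} Erase a configuration by dropping the private cells and replacing,
recursively, $K[V/x]$ by $V$, $F[N]$ by $N$, and each outer $w_h$ by $f_h$. This is well
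defined since $f_h$ is older than $w_h$. Erasure sends $C[K]$ to $C[x]$, preserves values and
evaluation contexts, and commutes with substitution. So an ordinary step erases to one step,
and a stuck configuration to a stuck one. A block leaves the erasure unchanged. A call to a
dead wrapper erases to a call to a function of dead type, and then neither program converges.

Finally, blocks cannot follow one another forever. Those of the first and third kinds decrease
the number of copies of $K$ and frames in the current term. One of the second kind is followed
by an ordinary step or by a call to an older wrapper. Since evaluation is deterministic,
$C[K]$ converges if and only if $C[x]$ does.
\end{proof}

\begin{thm}
\label{thm:lang}
For types $A$ and $B$ of $\Lmu$, the following are equivalent:
\begin{enumerate}
\item $A\iso B$;
\item $\Ar(A)$ and $\Ar(B)$ are isomorphic in $\Gam$;
\item the cores of $\Ar(A)$ and $\Ar(B)$ are isomorphic forests.
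\end{enumerate}
These conditions are decidable, and witnessing terms can be computed when they hold.
\end{thm}
\begin{proof}
Theorem~\ref{thm:core} gives the equivalence of (2) and (3), and
Proposition~\ref{prop:decide} gives decidability. Lemma~\ref{lem:computable} and
Proposition~\ref{prop:realize} show, effectively, that (2) implies (1).

Assume (1), with witnesses $M$ and $N$. We follow the trimming argument of
\cite[\S5.1]{Cla12}. If one type has a closed value then so has the other, and if neither has
one then (2) is trivial. Otherwise let $\sigma$ and $\tau$ be the restrictions of
$\intr{M}^*$ and $\intr{N}^*$ to $\Ar(A)$ and $\Ar(B)$. Every thread of the identity on
$\Ar(A)$ extends to a complete one, which lies in $\intr{M}^*;\intr{N}^*$ by
Lemma~\ref{lem:test}. By well-bracketing, the interaction producing it has no unanswered
question, so it uses no dead hole. Thus $\sigma;\tau$ contains all threads of the identity.
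Being single-threaded and deterministic, it equals the identity. The same holds for
$\tau;\sigma$.
\end{proof}

The terms $M_\phi$ use sums and recursive types only where $A$ and $B$ do. The same proof
therefore gives the same criterion for isomorphism within $\Lnat$, and within the language
of \cite{AHM98}.

\subsection{A complete theory for $\Lnat$}

From here on all types are $\mu$-free. In a judgement $\Gamma;\Delta\vdash A\iso B$ of
Figure~\ref{fig:theory}, $\Gamma$ lists replicated functions already supplied by the program,
and $\Delta$ those supplied by its environment. Rule $(\to)$ lets a replicated type be used
as a hypothesis strictly inside itself, in the spirit of the guarded rules of Brandt and
Henglein \cite{BH98}. For example, if $W=\nat\times1\to1$, then (abs) gives
$W;\emptyset\vdash1\iso W$, and $(\to)$ gives $\vdash W\iso\nat\times1\to W$. This is
Clairambault's isomorphism. By induction on derivations, contexts may always be enlarged.

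Write $\overline M$ for the pool $M$ with polarities reversed; this operation preserves
$\sim$. We identify a type having a single shape with its pool. The pool of a context is
\[
G=\sum_{W\in\Gamma}W+\sum_{W\in\Delta}\overline W .
\]
A judgement $\Gamma;\Delta\vdash A\iso B$ is \textbf{valid} if there is a bijection $g$ between
the shapes of $A$ and $B$ with $G+A_p\sim G+B_{g(p)}$ for all $p$. Validity too is preserved
when the context is enlarged. By Proposition~\ref{prop:stack} and Theorem~\ref{thm:lang},
validity in the empty context means $A\iso B$.

\begin{lem}[Soundness]
\label{lem:sound}
Every derivable judgement is valid.
\end{lem}
\begin{proof}
The two sides of an equation of $\mathcal{E}_\nat$ have the same family of pools up to
reindexing. The equivalence rules and $(+)$ are immediate. Rule (abs) holds because $W+W=W$
as pools when $W$ is replicated. Rule $(\times)$ holds because each $A_p$ contains the pools
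of $\rho(A)$.

For $(\to)$, the second premise shows that both function types are dead or both are live. In
the first case there is nothing to prove. Otherwise put $M=G+(A\to B)$. The premises give
bijections $p\mapsto p'$ and $q\mapsto q'$ with
$M+\overline{A_p}\sim M+\overline{A'_{p'}}$ and
\[
M+\overline{A_p}+B_q\sim M+\overline{A_p}+B'_{q'}\sim M+\overline{A'_{p'}}+B'_{q'} .
\]
So the call of $A\to B$ at $p$ is $\equiv_M$-equivalent to the call of $A'\to B'$ at $p'$.
Lemma~\ref{lem:coind} gives $M\sim G+(A'\to B')$.
\end{proof}

We define \textbf{canonical} types by mutual induction. A canonical type is a finite sum of
terms $P$ or $\nat\times P$, with $P$ a monomial. A \textbf{monomial} is a finite product of
factors $X$ or $!X$, with $X$ an atom. An \textbf{atom} is a type $X=P\to T$ with $P$ a
monomial and $T$ a non-empty canonical sum, and $!X$ stands for $\nat\times P\to T$. The pool
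of an atom has a single member, which we also call $X$, and the pool of $!X$ consists of
$\aleph_0$ copies of it.

Every type is provably equal to a canonical one. By induction on the type, distribute products
over sums, merge factors $\nat$, split sums on the left of arrows, and apply the laws for $0$.

\begin{thm}
\label{thm:complete}
For types $A$ and $B$ of $\Lnat$, we have $A\iso B$ if and only if
$\emptyset;\emptyset\vdash A\iso B$ is derivable in Figure~\ref{fig:theory}.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:sound}, it remains to prove completeness for canonical $A$ and $B$. Let $S$
be the finite set of atoms $X$ such that $X$ or $!X$ occurs in them, at any depth. Consider
judgements between canonical types built from $S$, with
$\Gamma,\Delta\subseteq\{!X\mid X\in S\}$. We show that the valid ones are derivable. The
induction is lexicographic, first on the \emph{rank} $2|S|-|\Gamma|-|\Delta|$, then on the
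nesting depth of arrows in the two types. Let the current context be $\Gamma;\Delta$, with
rank $r$ and pool $G$.

We begin with an observation that holds in any context. Let $X=P\to T$ and $Y=Q\to U$ be atoms
with $X\equiv_GY$. Then $G+\overline P\sim G+\overline Q$, and hence
$G+\overline P+T_q\sim G+\overline P+U_{g(q)}$ for some bijection $g$. By
Lemma~\ref{lem:cancel} we may cancel the unreplicated factors of $\overline P$. So
\begin{equation}
\label{eq:prem}
\Delta;\Gamma\vdash P\iso Q\quad\text{and}\quad\Gamma;\Delta,\rho(P)\vdash T\iso U
\quad\text{are valid.}
\end{equation}
Therefore the premises of $(\to)$ are valid, both for the conclusion $X\iso Y$ and for the
conclusion ${!X}\iso{!Y}$.

\emph{Step 1: absorption.} Take a context $\Gamma';\Delta$ with $\Gamma'\supseteq\Gamma$ and
pool $G'$. Suppose $X\in S$ is $\equiv_{G'}$-equivalent to a member of $G'$. We derive
${!X}\iso1$ and $X\iso1$ in this context.

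If ${!X}\in\Gamma'$, the first is (abs). Otherwise, by polarity, $X\equiv_{G'}Y$ for some
${!Y}\in\Gamma'$. The premises of $(\to)$ for ${!X}\iso{!Y}$ are valid by \eqref{eq:prem}.
They contain the new hypothesis $!X$, so they have rank less than $r$ and are derivable. Hence
${!X}\iso{!Y}\iso1$. In both cases, the law $1+\nat\iso\nat$ gives
$X\iso X\times{!X}\iso{!X}\iso1$.

\emph{Step 2: monomials.} Suppose $G+P\sim G+Q$, where $P$ and $Q$ have at most the current
depth. Split $P$ into its replicated factors $P^!$ and its other factors $P^0$, and likewise
$Q$.

If $!Y$ is a factor of $Q$, the $\equiv_{G+P}$-class of $Y$ is infinite in $G+Q$, hence in
$G+P$. So it meets $G+P^!$. By Lemma~\ref{lem:cancel}, $\equiv_{G+P}$ equals
$\equiv_{G+P^!}$, and Step~1 gives $\Gamma,\rho(P);\Delta\vdash{!Y}\iso1$. Using $(\times)$
we derive $P\iso P\times Q^!$, and symmetrically $Q\iso Q\times P^!$.

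By $(\times)$ again, it now suffices to derive $P^0\iso Q^0$ in the context
$\Gamma,\rho(P),\rho(Q);\Delta$. Its pool is $G'=G+P^!+Q^!$, and soundness gives
$G'+P^0\sim G'+Q^0$. By Lemma~\ref{lem:cancel}, some bijection between these pools respects
$\equiv_{G'}$. Step~1 removes the factors of $P^0$ and $Q^0$ whose class meets $G'$. Every
other class contains equally many factors of $P^0$ and of $Q^0$, and we pair them off. For
each pair, the premises of $(\to)$ are valid by \eqref{eq:prem}. They have rank at most $r$
and smaller depth, so they are derivable.

\emph{Step 3: sums.} Given a valid judgement between canonical types, group the summands $P$
and $\nat\times P$ of both sides according to the $\sim$-class of $G+P$. By Step~2, the
monomials of a group may all be replaced by one of them. Count $P$ once and $\nat\times P$
infinitely often. Validity says that each group has the same total on both sides, and the
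laws for $\nat$ finish the derivation.
\end{proof}

When $\nat$ does not occur, all contexts in this proof stay empty. We then recover the
equational theory of \cite{Cla12}, with the law $A\times0\iso0$ made explicit.

\subsection{No finite set of equations suffices}

An equation between $\mu$-free types with type variables is \textbf{sound} if all its closed
instances in $\Lnat$ are isomorphisms. For $n\geq1$ put
\[
F_n(A)=(\underbrace{1\to\dots\to1\to}_{n\text{ arrows}}A)+1,\qquad C_n=1\to F_n(1).
\]
Under the hypothesis $\nat\times1\to F_n(1)$ we can derive $1\iso C_n$, as in Step~1 above.
Rule $(\to)$ therefore gives
\begin{equation}
\label{eq:hard}
\nat\to F_n(1)\;\iso\;\nat\to F_n(C_n).
\end{equation}
This is an analogue of the law $!a.D[a.D[0]]\sim{!a.D[0]}$ of \cite{HP08}. We construct a
congruence that separates its two sides, but satisfies every sound equation of arrow depth at
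most $n$.

Fix $n$. In this subsection, ``question'' means a non-root question of some $\Ar(A)$. The
\emph{successors} of a question are the questions enabled by it or by its answers. A question
is \textbf{special} if it has exactly two answers, and \textbf{plain} otherwise. By induction
on height, a question $X$ is \textbf{good} if it is special and there is a chain of successors
$X,Z_1,\dots,Z_n,Y$ in which every $Z_i$ is plain, and $Y$ is special but not good.

A type $A$ is \textbf{tame} if each move of $\Ar(A)$ enables only finitely many questions that
are not good. Let $\red(A)$ be $\Ar(A)$ with all good questions and their subtrees removed.
Write $A\approx_nB$ if neither type is tame, or if both are tame and $\red(A)$ and $\red(B)$
are isomorphic forests.

\begin{lem}
\label{lem:congr}
The relation $\approx_n$ is a congruence, and it does not relate the two sides of
\eqref{eq:hard}.
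\end{lem}
\begin{proof}
Whether a type has a shape depends only on its $\approx_n$-class. If $A$ or $B$ has no shape,
the arenas of $A\times B$ and $A\to B$ are those of $0$ and $1$. Apart from these cases, a
sum, product or arrow with a non-tame component is not tame. For tame components, sums and
products are tame, and their reducts are determined by those of the components.

For an arrow between tame types, we must also know which of the new top questions are good.
This can be read from the reducts of the components. Indeed, the reducts keep the answers of
every surviving question, a witnessing chain $Z_1,\dots,Z_n,Y$ survives in them, and no
surviving special question is good.

Finally, the infinitely many top questions of $\nat\to F_n(1)$ are not good, and neither is
the top question of $C_n$. Hence those of $\nat\to F_n(C_n)$ are good. So the right side of
\eqref{eq:hard} is tame and the left side is not.
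\end{proof}

\begin{lem}
\label{lem:shallow}
If $l=r$ is a sound equation of arrow depth at most $n$, then $l\theta\approx_nr\theta$ for
every closed substitution $\theta$.
\end{lem}
\begin{proof}
By symmetry we may assume that $l\theta$ is tame. The idea is to pass to another instance of
the equation, in which goodness is visible to isomorphisms.

Choose $k\ge3$ such that no question of $\Ar(l\theta)$ or $\Ar(r\theta)$ has $k$ answers. A
\emph{mark} is a question with $k$ answers and no successors. In each type $\theta(\alpha)$,
give a mark as a new successor to every plain question that has a special, non-good successor.
On canonical forms, this replaces certain atoms $P\to T$ by $P\times(1\to k)\to T$, where $k$
denotes $1+\dots+1$. Call the resulting substitution $\theta'$. The arenas
$L=\Ar(l\theta')$ and $R=\Ar(r\theta')$ are those of $l\theta$ and $r\theta$ with marks
added. Since the equation is sound, there is a thread isomorphism $\phi$ from $L$ to $R$.

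Say that a call is \emph{flagged} if its root is special and starts a chain of successors
consisting of $n$ plain questions and then a mark. In $\Ar(l\theta)$ and $\Ar(r\theta)$, a
question lying below $n$ other questions comes, with its whole subtree, from some
$\theta(\alpha)$. Hence the flagged questions of $L$ and $R$ are exactly the good questions of
$\Ar(l\theta)$ and $\Ar(r\theta)$. In particular, for each thread $s$ on $L$, the pool $P(s)$
has finitely many unflagged members, and so finitely many plain ones.

Equivalent calls have the same number of answers, and $P(s)\sim P(\phi(s))$. So $P(\phi(s))$
also has finitely many plain members. Every move lies on a thread, namely its branch. Hence
each move of $L$ or $R$ enables finitely many plain questions.

Let $M=P(s)$, and let $X$ be a call of $L$ or $R$. No plain question is found redundant in the
construction of $c_M(X)$, since that would require infinitely many plain members in the
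ambient pool. Thus $X$ is flagged if and only if $c_M(X)$ is. By
Lemma~\ref{lem:coreunique}, two $\equiv_M$-equivalent calls of $L$ or $R$ are both flagged or
both unflagged.

It follows that every $P(\phi(s))$ has finitely many unflagged members, so $r\theta$ is tame.
It also follows that in $L$ and in $R$ every redundant question is flagged. Removing the
flagged subtrees from one of these arenas, or from its core, therefore gives the same forest.
The cores are isomorphic by Theorem~\ref{thm:core}. Removing the marks as well, we get an
isomorphism between $\red(l\theta)$ and $\red(r\theta)$.
\end{proof}

\begin{thm}
\label{thm:nfa}
No set of sound equations of bounded arrow depth, and in particular no finite one, derives all
the isomorphisms of $\Lnat$ in equational logic.
\end{thm}
\begin{proof}
Let $n\ge1$ bound the depth. By Lemmas~\ref{lem:congr} and~\ref{lem:shallow}, every derivable
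closed equation lies in $\approx_n$, and the isomorphism \eqref{eq:hard} does not.
\end{proof}

\section{Conclusion}

Laurent's forest criterion fails for infinitely branching arenas for one reason only:
questions can be absorbed by infinitely many equivalent ones that are already available. Once
these are erased, the criterion holds for all arenas. For types, absorption is decidable even
under unrestricted recursion. Without recursion it is captured by a few rules with hypotheses,
though not by finitely many equations.

We have not determined the complexity of the decision problem, nor given a proof system for
recursive types. Our results also concern references with bad variables, and the question
raised in \cite{Cla12} about types of good variables is not addressed here.

\end{document}
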